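\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{restated}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}

\title{On a criterion for local-global divisibility\\ in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be an abelian variety over a number field $k$, let $p$ be a prime and put $G_1=\Gal(k(\A[p])/k)$. Gillibert and Ranieri proved that divisibility by every power of $p$ in $\A(k)$ obeys the local-global principle, provided that $H^1(G_1,\A[p])=0$ and that some $g\in G_1$ with $g^{p-1}=1$ has no non-zero fixed point in $\A[p]$. We give a short proof by an averaging argument, which needs no structure theory of $p$-groups and no cohomology beyond the definitions. We then recover their criterion for polarized abelian varieties. Finally, the proof works under a weaker hypothesis on $g$, and we give an example covered only by the weaker hypothesis.
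\end{abstract}

\section{Introduction}

Let $\A$ be a commutative algebraic group over a number field $k$ and let $q$ be a positive integer. Dvornicich and Zannier \cite{DZ} posed the \emph{Local-Global Divisibility Problem}.

\medskip\noindent\textsc{Problem}: \emph{If a point of $\A(k)$ lies in $q\A(k_v)$ for almost every place $v$ of $k$, must it lie in $q\A(k)$?}

\medskip\noindent When the answer is yes for every point, one says that local-global divisibility by $q$ holds for $\A(k)$. The question reduces to the case of a prime power $q=p^n$.

The problem has a cohomological form. Let a group $G$ act on an abelian group $M$. A cocycle is a map $Z\colon G\to M$ with $Z_{\sigma\tau}=Z_\sigma+\sigma Z_\tau$. It \emph{satisfies the local conditions} if
\[
Z_\sigma\in(\sigma-1)M\qquad\text{for every }\sigma\in G.
\]
The quotient of the group of these cocycles by the group of coboundaries $\sigma\mapsto(\sigma-1)m$ is denoted by $\Hloc(G,M)$. Throughout, we write $K_n=k(\A[p^n])$ and $G_n=\Gal(K_n/k)$.

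\begin{pro}[{\cite[Proposition 2.1]{DZ}}]\label{dz}
If $\Hloc(G_n,\A[p^n])=0$, then local-global divisibility by $p^n$ holds for $\A(k)$.
\end{pro}

For elliptic curves, vanishing criteria were obtained by Dvornicich and Zannier \cite{DZ3}, by Paladino, Ranieri and Viada \cite{PRV}, by Lawson and Wuthrich \cite{LW} and, recently, by Alessandr\`i and Paladino \cite{AP}. \c{C}iperiani and Stix \cite{CS} proved related results, also in higher dimension, in their work on a question of Cassels. We refer to \cite{DP} for a survey.

Assume from now on that $\A$ is an abelian variety of dimension $d\geq1$. Our aim is a simpler proof of the main theorem of Gillibert and Ranieri \cite{GR}. (We follow the numbering of the arXiv version of that paper.)

\begin{thm}[{\cite[Theorem 2]{GR}}]\label{main}
Assume that $H^1(G_1,\A[p])=0$ and that some $g\in G_1$ with $g^{p-1}=1$ has no non-zero fixed point in $\A[p]$. Then, for all $n\geq1$, we have $\Hloc(G_n,\A[p^n])=0$, and local-global divisibility by $p^n$ holds for $\A(k)$.
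\end{thm}

The only earlier proof known to us is the original one, whose ingredients are used again in \cite[Section 4]{GR2}. It rests on a structure theorem for the $p$-group $H=\Gal(K_n/K_1)$: by an induction using Frattini subgroups and Burnside's basis theorem, $H$ is generated by cyclic subgroups $\langle h_i\rangle$ normalized by a lift of $g$. A cocycle is trivialized on each $\langle g,h_i\rangle$ by restriction to a Sylow subgroup, and the trivializations are glued. The result is then carried over to $G_n$ by means of the long exact sequence and the inflation-restriction sequence (see \cite[Proposition 7, Corollary 9, Lemmas 13 and 14]{GR}).

We do not study the structure of $H$, and we use the local condition at a single element. That element is obtained by iterating an explicit product of conjugates, and the reason it works is that the powers of $g$ sum to zero on $\A[p^n]$. The hypothesis $g^{p-1}=1$ is needed only to provide one eigenvector, so it can be weakened (Remark \ref{weaker}).

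Some ingredients are borrowed. The weighted average is the classical Lagrange resolvent, written here in a non-commutative group. The use of the invertibility of $g-1$ to control cocycles is familiar from Sah's lemma and appears in \cite{GR}. Our passage to cocycles with values in $\A[p]$ does directly what \cite[Lemmas 13 and 14]{GR} do for cohomology classes. Viewing such a cocycle as an equivariant homomorphism on $H$ is standard, as in \cite{CS,GR,LW}.

The same averaging gives the second criterion of Gillibert and Ranieri, where nothing is assumed about $H^1(G_1,\A[p])$.

\begin{thm}[{\cite[Theorem 3]{GR}}]\label{polarized}
Assume that $\A$ has a polarization over $k$ of degree prime to $p$ and that $k\cap\Q(\zeta_p)=\Q$. Let $k_i$ be the extension of $k$ of degree $i=\gcd((2d)!,p-1)$ inside $k(\zeta_p)$. If $k_i\subsetneq k(P)\cap k(\zeta_p)$ for every non-zero $P\in\A[p]$, then the conclusions of Theorem \ref{main} hold.
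\end{thm}

Section \ref{sec2} contains the whole proof of Theorem \ref{main}. Theorem \ref{polarized} is proved in Section \ref{sec3}, and Section \ref{sec4} gives the example. We do not revisit the case analysis by which \cite{GR} applies these criteria to abelian surfaces.

\section{An algebraic lemma and proof of Theorem \ref{main}}\label{sec2}

\subsection{Averaging conjugates}

By an \emph{eigenvector} of an automorphism $g$ of an abelian group we mean an element $v$ of order $p$ such that $gv=\lambda v$ for some positive integer $\lambda$.

\begin{lem}\label{key}
Let a finite group $G$ act on an abelian group $M$ killed by $p^n$, and let $g\in G$ be of order prime to $p$, with $g-1$ injective on $M$. Let $H$ be a normal subgroup of $G$ and let $0=M_0\subseteq\dots\subseteq M_s=M$ be $G$-submodules such that $H$ acts trivially on each $M_{i+1}/M_i$. If a homomorphism $Z\colon H\to M$ satisfies
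\[
Z_{ghg^{-1}}=gZ_h\quad\text{and}\quad Z_h\in(h-1)M\qquad\text{for all }h\in H,
\]
then $Z(H)$ contains no eigenvector of $g$.
\end{lem}

\begin{proof}
Suppose that $v\in Z(H)$ is an eigenvector, with $gv=\lambda v$. Choose $e\geq1$ with $g^e=1$ and $e\equiv1\pmod p$. Then $\lambda^e\equiv1\pmod p$. Replacing $\lambda$ by $\lambda^{p^{n-1}}$, which has the same residue modulo $p$, we may assume that $\lambda^e\equiv1\pmod{p^n}$. Define the endomorphism $\pi=\sum_{j=0}^{e-1}\lambda^jg^{-j}$ of $M$. Then
\begin{equation}\label{identities}
\pi v=ev=v,\qquad \pi g=\lambda\pi,\qquad \sum_{j=0}^{e-1}g^j=0\ \text{ on }M,
\end{equation}
the last identity because $g-1$ is injective and $(g-1)\sum_jg^j=g^e-1=0$. The second identity gives, with $\lambda$ inverted modulo $p^n$,
\begin{equation}\label{conj}
\pi(g^{-j}hg^j-1)=\lambda^{-j}\pi(h-1)g^j\qquad(h\in H).
\end{equation}
Put
\[
H_i=\{h\in H:\ \pi hx=\pi x\text{ for all }x\in M_i\}.
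\]
Since $M_i$ is $G$-stable, $H_i$ is a subgroup, and by \eqref{conj} it is normalized by $g$. We show by induction that $v\in Z(H_i)$ for all $i$. This holds for $H_0=H$.

Let $i<s$ and let $h\in H_i$ satisfy $Z_h=v$. Form the product, in any order,
\[
h'=\prod_{j=0}^{e-1}\bigl(g^{-j}hg^j\bigr)^{\lambda^j}.
\]
Then $Z_{h'}=\sum_j\lambda^jg^{-j}v=\pi v=v$. To see that $h'\in H_{i+1}$, fix $x\in M_{i+1}$. For $a,b\in H_i$ we have $(b-1)x\in M_i$, and therefore
\[
\pi(ab-1)x=\pi(a-1)x+\pi a(b-1)x=\pi(a-1)x+\pi(b-1)x.
\]
So $a\mapsto\pi(a-1)x$ is a homomorphism on $H_i$. By \eqref{conj} and \eqref{identities},
\[
\pi(h'-1)x=\sum_{j=0}^{e-1}\lambda^j\,\pi(g^{-j}hg^j-1)x=\pi(h-1)\sum_{j=0}^{e-1}g^jx=0.
\]
This completes the induction.

Taking $i=s$, we find $h\in H$ with $Z_h=v$ and $\pi(h-1)M=0$. By hypothesis $v\in(h-1)M$, so $v=\pi v=0$, a contradiction.
\end{proof}

\subsection{Cocycles vanishing at $g$}

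\begin{restated}
Assume that $H^1(G_1,\A[p])=0$ and that some $g\in G_1$ with $g^{p-1}=1$ has no non-zero fixed point in $\A[p]$. Then, for all $n\geq1$, we have $\Hloc(G_n,\A[p^n])=0$, and local-global divisibility by $p^n$ holds for $\A(k)$.
\end{restated}

\begin{proof}
Put $M=\A[p^n]$, $M_i=\A[p^i]$ and $H=\Gal(K_n/K_1)$. The group $H$ acts trivially on $M_{i+1}/M_i$, since multiplication by $p^i$ embeds this quotient in $\A[p]$. Lift $g$ to $G_n$ and raise the lift to a power of $p$ so that its order becomes prime to $p$. As $g^p=g$ in $G_1$, this is still a lift, which we also call $g$. The kernel of $g-1$ on $M$ has no element of order $p$, so $g-1$ is bijective on $M$.

Let $Z\colon G_n\to M$ be a cocycle satisfying the local conditions. After subtracting the coboundary of $(g-1)^{-1}Z_g$, we have $Z_g=0$. We claim that $Z$ is now identically zero. If it is not, multiply it by the largest power of $p$ that does not kill it. We may thus assume that $Z$ is non-zero and takes its values in $\A[p]$, while still $Z_g=0$ and $Z_\sigma\in(\sigma-1)M$ for all $\sigma$.

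Since $H$ fixes $\A[p]$, the restriction of $Z$ to $H$ is a homomorphism. For the same reason, for $\sigma\in G_n$ and $h\in H$, the equality $\sigma h=(\sigma h\sigma^{-1})\sigma$ gives
\begin{equation}\label{cocycle}
Z_{\sigma h}=Z_\sigma+\sigma Z_h=Z_{\sigma h\sigma^{-1}}+Z_\sigma.
\end{equation}
Hence $Z_{\sigma h\sigma^{-1}}=\sigma Z_h$, and $Z(H)$ is a $G_1$-submodule of $\A[p]$. By Lemma \ref{key} it contains no eigenvector of $g$. But $g$ is diagonalizable on it, because $X^{p-1}-1$ splits over $\F_p$ with distinct roots. Therefore $Z(H)=0$.

By \eqref{cocycle}, $Z$ now factors through a cocycle $G_1\to\A[p]$. As $H^1(G_1,\A[p])=0$, there is $a\in\A[p]$ with $Z_\sigma=(\sigma-1)a$ for all $\sigma$. From $Z_g=0$ we get $a=0$, so $Z=0$, a contradiction. Thus $\Hloc(G_n,M)=0$, and Proposition \ref{dz} gives the assertion on divisibility.
\end{proof}

\begin{rem}\label{weaker}
In Theorem \ref{main}, the condition $g^{p-1}=1$ can be replaced by the following one: \emph{every non-zero $G_1$-submodule of $\A[p]$ contains an eigenvector of $g$.} When $\A[p]$ is irreducible, this asks for just one eigenvalue in $\F_p$.

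Indeed, the element of order prime to $p$ constructed in the proof acts on $\A[p]$ as $g^{p^t}$ for some $t$. It has no non-zero fixed point there, because $g^{p^t}-1=(g-1)^{p^t}$ on $\A[p]$, and every eigenvector of $g$ is an eigenvector of $g^{p^t}$. So Lemma \ref{key} again forces $Z(H)=0$, and the rest of the proof is unchanged.
\end{rem}

\section{Polarized abelian varieties and proof of Theorem \ref{polarized}}\label{sec3}

We first deduce from Lemma \ref{key} the criterion \cite[Corollary 9]{GR}, stated here for any finite module of $p$-power order.

\begin{pro}\label{sylow}
Let a finite group $G$ act on a finite abelian $p$-group $M$. Suppose that $g\in G$ normalizes a Sylow $p$-subgroup $S$, that $g^{p-1}=1$ and that $g-1$ is bijective on $M$. Then $\Hloc(G,M)=0$.
\end{pro}

\begin{proof}
Let $Z$ be a cocycle satisfying the local conditions. As before we may assume that $Z_g=0$, and then $Z_{ghg^{-1}}=gZ_h$ for all $h\in G$. The restriction $H^1(G,M)\to H^1(S,M)$ is injective \cite[Chapter IX, \S2]{Se}, so it suffices to show that $Z(S)=0$.

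Put $M_0=0$ and define $M_{i+1}$ by $M_{i+1}/M_i=(M/M_i)^S$. These subgroups are stable under $\langle g,S\rangle$. They reach $M$, because a $p$-group acting on a non-zero finite abelian $p$-group has a non-zero fixed point.

Suppose that $Z(S)\subseteq M_{i+1}$. Then $Z$ induces a homomorphism $S\to M/M_i$. The map $g-1$ is surjective, hence injective, on $M/M_i$, so Lemma \ref{key} applies to $\langle g,S\rangle$ acting on $M/M_i$, with $H=S$. The image of the homomorphism therefore contains no eigenvector of $g$. Since $g$ is diagonalizable on the $p$-torsion of that image, the image is zero, that is, $Z(S)\subseteq M_i$. By descending induction $Z(S)=0$.
\end{proof}

It remains to find a suitable $g$. Here we follow the idea of \cite[Corollary 12]{GR}.

\begin{proof}[Proof of Theorem \ref{polarized}]
The Weil pairing attached to the polarization is non-degenerate on $\A[p]$, so $\zeta_p\in K_1$. The cyclotomic character $\chi\colon G_n\to\F_p^*$ is surjective because $k\cap\Q(\zeta_p)=\Q$. Let $S$ be a Sylow $p$-subgroup of $G_n$. All its conjugates lie in $\ker\chi$ and are conjugate there, so the normalizer of $S$ also surjects onto $\F_p^*$. Choose $\gamma$ in this normalizer such that $\chi(\gamma)$ generates $\F_p^*$. After raising $\gamma$ to a power of $p$, we may assume that its order is prime to $p$.

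Put $m=(2d)!$. On $\A[p]$ the element $\gamma$ is semisimple, and its eigenvalues have degree at most $2d$ over $\F_p$, so they lie in $\F_{p^m}$. Thus $\gamma^{p^m-1}$ belongs to the $p$-group $\Gal(K_n/K_1)$, and hence is trivial. Set
\[
g=\gamma^{1+p+\dots+p^{m-1}}.
\]
Then $g^{p-1}=1$, and $\chi(g)=\chi(\gamma)^m$ generates the subgroup of index $i$ of $\F_p^*$. So the fixed field of $g$ in $k(\zeta_p)$ is $k_i$. If $g$ fixed a non-zero $P\in\A[p]$, we would have $k(P)\cap k(\zeta_p)\subseteq k_i$, against the hypothesis. Hence $g-1$ is bijective on $\A[p^n]$, and Propositions \ref{sylow} and \ref{dz} finish the proof.
\end{proof}

\section{An example}\label{sec4}

We show that Remark \ref{weaker} covers more abelian varieties than Theorem \ref{main}. Let $p>3$ be a prime with $p\equiv3\pmod4$, and let $\E$ be an elliptic curve over a number field $k$ with $\E[p]\subseteq\E(k)$. Take a quartic extension $L/k$ whose Galois closure has group $S_4$, and let $\A$ be the kernel of the trace map $\mathrm{Res}_{L/k}\E_L\to\E$. Over $\overline{k}$ this is the kernel of the sum $\E^4\to\E$, so $\A$ is an abelian threefold. We have $G_1\cong S_4$ and $\A[p]\cong V\oplus V$, where
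\[
V=\{(x_1,x_2,x_3,x_4)\in\F_p^4:\ x_1+x_2+x_3+x_4=0\}
\]
is the standard irreducible representation. Since $p\nmid24$, we have $H^1(G_1,\A[p])=0$.

A permutation with $c$ orbits fixes a subspace of $V$ of dimension $c-1$. So the elements without non-zero fixed points are the $4$-cycles. Their order does not divide $p-1$, and Theorem \ref{main} does not apply. However, $g=(1\,2\,3\,4)$ has the eigenvector $(1,-1,1,-1)$ in $V$, and every non-zero submodule of $\A[p]$ contains a copy of $V$. By Remark \ref{weaker}, local-global divisibility by every power of $p$ holds for $\A(k)$.

The condition on eigenvectors cannot simply be dropped. In \cite[Section 5]{GR}, for large $p\equiv2\pmod3$, Gillibert and Ranieri construct an elliptic curve $\E'$ with $\Hloc(G_2,\E'[p^2])\neq0$ for which $G_1$ is generated by an element of order $3$ with no eigenvalue in $\F_p$.

\end{document}
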